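\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Covariants and stable linearization of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sq}{\mathsf q}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give short proofs of the stable linearizability theorems of Hassett and Tschinkel for quadrics and flag varieties. For quadric threefolds, the Tsen--Lang theorem and an argument with commuting involutions yield the complete criterion of Cheltsov, Tschinkel, and Zhang.
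\end{abstract}

\maketitle

\section{Introduction}

Consider a generically free action of a finite group $G$ on a variety $X$. It is {\em linearizable} if $X$ is equivariantly birational to the projectivization of a linear representation of $G$. It is {\em stably linearizable} if this holds for some $X\times \bP^m$, where $G$ acts trivially on $\bP^m$. For projective $X$, both properties imply
\begin{itemize}
\item[{\bf (A)}] every abelian subgroup of $G$ has a fixed point on $X$.
\end{itemize}

Hassett and Tschinkel established stable linearizability for quadrics with an invariant isotropic subspace \cite[Theorem~3.5]{HT} and for flag varieties of special groups \cite[Theorem~4.6]{HT}. Their paper culminates in a result on the diagonal quadric threefold \cite[Corollary~6.5]{HT}: a subgroup of the Weyl group $W(\mathsf D_5)$ acts stably linearizably if it satisfies {\bf (A)} and does not contain a certain dihedral group $\fD_4$ of order $8$. The proof uses a list of subgroups from \cite{TYZ}, character computations, and the geometry of the quintic del Pezzo threefold.

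Cheltsov, Tschinkel, and Zhang then showed that {\bf (A)} suffices for every generically free action on a smooth quadric threefold \cite[Theorem~4.1]{CTZ}. They pass to a $2$-Sylow subgroup and go through the possible decompositions of its five-dimensional representation, with subcases depending on the matrix entries of generators. In each case they find either a subgroup $C_2^3$ without fixed points, or an invariant conic or quadric surface that is equivariantly unirational because a Bogomolov multiplier vanishes.

This note reproves all of these theorems. The simplification for threefolds comes from two observations on a $2$-Sylow subgroup $S\subset \SO_5$ without invariant isotropic subspaces:
\begin{itemize}
\item If $S$ has a faithful two-dimensional representation, the twisted quadric is defined over the function field of a surface. There, {\em every} quadratic form in five variables has a zero, so nothing has to be constructed.
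\item If not, each invariant plane is fixed pointwise by a central involution, whose $(-1)$-eigenspace is another invariant plane. Using this twice leads to a subgroup $C_2^3$ without fixed points. When there is no invariant plane, a normal four-group supplies the two involutions.
\end{itemize}
We need no list of groups, no matrix computations, and no Amitsur or Bogomolov invariants. The reduction to $S$ is due to Duncan and Reichstein \cite{DR}, and the use of $C_2^3$ to contradict {\bf (A)} is taken from \cite{CTZ}. Applying the Tsen--Lang theorem to twisted forms is a familiar device in the theory of essential dimension, where it gives lower bounds; see, e.g., \cite{Rei}.

Section~\ref{sect:gen} states the classical facts we rely on; no result of \cite{HT}, \cite{CTZ}, or \cite{DR} enters the proofs. Section~\ref{sect:quad} treats quadrics of any dimension, including the isotropic ones (Theorem~\ref{theo:iso}). In Section~\ref{sect:flag}, which is not needed for the sequel, one change of variables replaces the induction over parabolic subgroups in \cite{HT}; see Theorem~\ref{theo:special}. The main result, on threefolds, is Theorem~\ref{theo:main} in Section~\ref{sect:three}.

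\section{Group actions, descent, and quadratic forms}
\label{sect:gen}

The ground field $k$ is algebraically closed of characteristic zero, varieties are irreducible, and $G$ is a finite group. Thus an action of $G$ is generically free exactly when it is faithful. We write $\sim_G$ for equivariant birationality. The actions on $\bA^d$ and on the one-dimensional representation $\mathbf 1$ are trivial.

\subsection{Descent}
We use Hilbert's Theorem 90 in two forms:
\begin{itemize}
\item {\em Speiser's Lemma} \cite[Lemma~2.3.8]{GS}: if $G$ acts faithfully on a field $F$ and semilinearly on a finite-dimensional $F$-vector space, then this space has a basis of invariant vectors.
\item {\em No-Name Lemma} \cite[Section~4.3]{CGR}: if $G$ acts generically freely on $B$ and $\cE\to B$ is an equivariant vector bundle of rank $d$, then the generic fiber of $\cE$ has invariant linear coordinates. In particular, $\cE\sim_G B\times \bA^d$.
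\end{itemize}

\begin{lemm}
\label{lemm:swap}
Let $G$ act generically freely on $X$. If
$$
U\times X\sim_G U\times \bA^d
$$
for some representation $U$ of $G$, then $X$ is stably linearizable.
\end{lemm}

\begin{proof}
The No-Name Lemma for the bundle $U\times X\to X$ gives
$$
X\times \bA^{\dim U}\sim_G U\times X\sim_G U\times \bA^d\sim_G \bP(U\oplus \mathbf 1^{d+1}).
$$
\end{proof}

\subsection{Quadratic forms}
Let $\sq$ be a quadratic form in $n$ variables over a field $K\supseteq k$.
\begin{itemize}
\item {\em Springer's Theorem} \cite{Springer}: if $\sq$ has a nontrivial zero over an extension of $K$ of odd degree, then it has one over $K$.
\item {\em Tsen--Lang Theorem} \cite{Lang}: if $K$ has transcendence degree $r$ over $k$ and $n>2^r$, then $\sq$ has a nontrivial zero over $K$.
\end{itemize}

\subsection{Finite groups}
\label{subsect:groups}
Let $S$ be a finite $2$-group. The dimensions of its irreducible representations are powers of $2$. A normal subgroup $N\subseteq S$ contains normal subgroups of $S$ of every order dividing $|N|$. In particular, if $N\neq 1$ then it contains a central involution of $S$. We also use:
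\begin{itemize}
\item {\em Roquette's Lemma} \cite[Theorem~5.4.10]{Gor}: if all abelian normal subgroups of $S$ are cyclic, then $S$ has a cyclic subgroup of index at most $2$.
\end{itemize}
The necessity of {\bf (A)} comes from:
\begin{itemize}
\item {\em Going down} \cite[Proposition~A.2]{RY}: let $A$ be a finite abelian group and $Y\dashrightarrow X$ an $A$-equivariant rational map, with $X$ projective. If $A$ fixes a smooth point of $Y$, then it fixes a point of $X$.
\end{itemize}

\section{Quadrics and null covariants}
\label{sect:quad}

Let $V$ be a representation of $G$ of dimension $n\ge 3$, with a non-degenerate invariant quadratic form $\sq$. Put
$$
X=\{\sq=0\}\subset \bP(V), \quad b(v,w)=\sq(v+w)-\sq(v)-\sq(w).
$$
A subspace of $V$ is {\em isotropic} if $\sq$ vanishes identically on it. A {\em null covariant} for a subgroup $S\subseteq G$ is a nonzero $S$-equivariant rational map
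$$
f:U_0\dashrightarrow V, \quad \sq\circ f=0,
$$
where $U_0$ is any representation of $S$.

Let $U$ be a faithful representation of $G$ and $F=k(U)$. The elements of $V\otimes F$ are the rational maps $U\dashrightarrow V$, and the invariant elements are the equivariant maps. Speiser's Lemma gives an invariant $F$-basis $e_1,\ldots,e_n$. Since the $b(e_i,e_j)$ are invariant, the {\em twisted form}
\begin{equation}
\label{eqn:twist}
\sq_U(x_1,\ldots,x_n):=\sq(x_1e_1+\cdots+x_ne_n)
\end{equation}
is a non-degenerate quadratic form over $F^G$.

The next statement is a version of \cite[Theorem~10.2]{DR}. We include the proof.

\begin{prop}
\label{prop:null}
Let $G$ act generically freely on $X$. If a $2$-Sylow subgroup $S\subseteq G$ has a null covariant, then the $G$-action on $X$ is stably linearizable.
\end{prop}

\begin{proof}
Let $f:U_0\dashrightarrow V$ be the null covariant. Take for $U$ a sum of enough copies of the regular representation of $G$ that there is an $S$-linear surjection $U\to U_0$. Composing with $f$ gives a nonzero $S$-invariant element $\sum c_ie_i\in V\otimes F$ on which $\sq$ vanishes. The $c_i$ lie in $F^S$, so $\sq_U$ has a nontrivial zero over $F^S$. The degree $[F^S:F^G]=[G:S]$ is odd. By Springer's Theorem, the smooth quadric $X_U=\{\sq_U=0\}$ has a point over $F^G$. Projecting from this point, we can write its function field as $F^G(t_1,\ldots,t_{n-2})$.

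The equation $v=\sum x_i(u,v)e_i(u)$ defines the $x_i$ as $G$-invariant rational functions on $U\times V$. These identify the generic fiber of $U\times X\to U$ with the base change of $X_U$ to $F$. Hence
$$
k(U\times X)=F(t_1,\ldots,t_{n-2}).
$$
The $t_j$ are invariant, being rational functions in the ratios of the $x_i$ with coefficients in $F^G$. Thus $U\times X\sim_G U\times \bA^{n-2}$, and Lemma~\ref{lemm:swap} applies.
\end{proof}

\begin{coro}
\label{coro:two}
Let $G$ act generically freely on $X$, and let $S\subseteq G$ be a $2$-Sylow subgroup. The $G$-action is stably linearizable in each of the following cases:
\begin{itemize}
\item[(a)] $S$ preserves a nonzero isotropic subspace $W\subset V$;
\item[(b)] $S$ has a faithful representation $U_0$ of dimension $r$, with $n>2^r$.
\end{itemize}
\end{coro}

\begin{proof}
In case (a), the inclusion $W\hookrightarrow V$ is a null covariant. In case (b), form the twist \eqref{eqn:twist} for the group $S$ and the representation $U_0$. It is defined over $k(U_0)^S$, which has transcendence degree $r$. By the Tsen--Lang Theorem it has a nontrivial zero $(c_1,\ldots,c_n)$ over this field, and $\sum c_ie_i$ is a null covariant.
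\end{proof}

\begin{exam}
The $2$-groups $\fD_4$, $C_4\wr C_2$, $SD16$, and $\fD_8$ that are examined one by one in \cite[Section~6]{HT} all embed in $\GL_2$. As $5>2^2$, case (b) covers their actions on quadric threefolds at once. This includes the two actions left open in \cite[Remark~6.6]{HT}, which were settled with invariant conics in \cite{CTZ}; see also \cite{Scavia} for $\fD_4$.
\end{exam}

We now obtain \cite[Theorem~3.5]{HT}. For the second assertion we use the same projection as that paper.

\begin{theo}
\label{theo:iso}
Let $0\neq W\subset V$ be a $G$-invariant isotropic subspace. If the action on $X$ is generically free, then it is stably linearizable. If the action on $\bP(V/W)$ is generically free, then $X$ is linearizable.
\end{theo}

\begin{proof}
The first assertion follows from Corollary~\ref{coro:two}(a). For the second, choose an invariant complement $V'\simeq V/W$ to $W$ and put $d=\dim W$. The projection
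$$
\bP(V)\setminus \bP(W)\to \bP(V')
$$
is the equivariant vector bundle $W\otimes\cO(1)$. By the No-Name Lemma, its generic fiber has invariant linear coordinates $t_1,\ldots,t_d$. In the fiber $\{[v+w]: w\in W\}$ over $[v]$, the equation of $X$ reads
$$
\sq(v)+b(v,w)=0.
$$
Since $b$ is non-degenerate and $b(W,W)=0$, this is an affine hyperplane for general $v\in V'$. Solving for one of the $t_i$ gives $X\sim_G\bP(V')\times\bA^{d-1}$. The No-Name Lemma for the projection of $\bP(V'\oplus \mathbf 1^{d-1})$ to $\bP(V')$ then gives
$X\sim_G\bP(V'\oplus \mathbf 1^{d-1})$.
\end{proof}

\section{Actions through special groups}
\label{sect:flag}

A linear algebraic group $\sG$ is {\em special} if $\rH^1(K,\sG)$ is trivial for all fields $K\supseteq k$. The groups $\SL_n$ and $\mathsf{Sp}_{2n}$ have this property \cite{Serre}. The trivialization below is standard. It is applied to $Y=\sG$ in \cite[Proposition~4.1]{HT}, and in the language of \cite{DR} it says that twisting does not change $Y$; compare also \cite[Theorem~2]{Popov}. Applying it directly to a flag variety removes the need to study Borel subgroups and Levi factors.

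\begin{theo}
\label{theo:special}
Let a special group $\sG$ act on a rational variety $Y$, and let $G\subset \sG$ be a finite subgroup acting generically freely. Then the $G$-action on $Y$ is stably linearizable. In particular, this holds for $Y=\sG/\sP$, with $\sG$ special semisimple and $\sP$ parabolic.
\end{theo}

\begin{proof}
Let $U$ be a faithful representation of $G$ and $F=k(U)$. The inclusion $G\subset \sG(k)\subset\sG(F)$ is a $1$-cocycle of $G=\mathrm{Gal}(F/F^G)$. As $\sG$ is special, it is a coboundary: there is an $f\in \sG(F)$ with $g=f\cdot({}^gf)^{-1}$ for all $g\in G$. Here ${}^gf(u)=f(g^{-1}u)$, so the rational map $f:U\dashrightarrow \sG$ satisfies $f(gu)=gf(u)$. The birational self-map
$$
(u,y)\mapsto (u,f(u)y)
$$
of $U\times Y$ therefore carries the action $(u,y)\mapsto(gu,y)$ to the diagonal action. Since $Y$ is rational, we get $U\times Y\sim_G U\times\bA^{\dim Y}$, and Lemma~\ref{lemm:swap} applies. Finally, $\sG/\sP$ is rational because its open Bruhat cell is an affine space.
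\end{proof}

Taking $\sG=\mathsf{Spin}_5=\mathsf{Sp}_4$ or $\sG=\mathsf{Spin}_6=\SL_4$, we recover \cite[Theorems~5.6 and~5.8]{HT}:

\begin{coro}
Let $n=5$ or $6$, and let $G\subset\SO_n$ act generically freely on the associated quadric in $\bP^{n-1}$. If $G$ lifts to $\mathsf{Spin}_n$, then the action is stably linearizable.
\end{coro}

\section{Quadric threefolds}
\label{sect:three}

Now let $X=\{\sq=0\}\subset \bP(V)$ be a smooth quadric with $\dim V=5$. Every automorphism of $X$ is induced by an isometry of $V$, unique up to sign, and exactly one choice of sign has determinant $1$. So a finite group acting generically freely on $X$ is a subgroup of $\SO(V)$.

In this section, {\em lines} and {\em planes} are linear subspaces of $V$ of dimensions one and two. The two eigenspaces of an involution in $\SO(V)$ are orthogonal, hence non-degenerate, and the $(-1)$-eigenspace has dimension $2$ or $4$. We write $\eps_P$ for the involution whose $(-1)$-eigenspace is the non-degenerate plane $P$.

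\begin{lemm}
\label{lemm:planes}
Let $P_1,P_2\subset V$ be orthogonal non-degenerate planes, and $H\subset \SO(V)$ a subgroup that preserves each of them and contains $\eps_{P_1}$ and $\eps_{P_2}$. Assume that neither plane contains an $H$-invariant isotropic line. Then $H$ has a subgroup $C_2^3$ without fixed points on $X$.
\end{lemm}

\begin{proof}
The plane $P_i$ has exactly two isotropic lines, and the elements of $H$ that do not exchange them form a proper subgroup $H_i$. No group is the union of two proper subgroups, so we may choose $h\in H\setminus (H_1\cup H_2)$. An isometry of $P_i$ exchanging the isotropic lines is a reflection, and $h$ acts by $\pm1$ on the non-degenerate line $L=(P_1\oplus P_2)^{\perp}$. Thus $h^2=1$. Moreover, $h$ commutes with both $\eps_{P_i}$ and is not scalar on $P_1$, so
$$
A=\langle \eps_{P_1},\eps_{P_2},h\rangle\simeq C_2^3.
$$
A line preserved by both $\eps_{P_i}$ lies in $P_1$, $P_2$, or $L$. But $L$ is not isotropic, and $h$ moves the isotropic lines of $P_1$ and $P_2$. Hence $X^A=\emptyset$.
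\end{proof}

\begin{prop}
\label{prop:key}
Let $S\subset \SO(V)$ be a finite $2$-group that preserves no nonzero isotropic subspace and has no faithful two-dimensional representation. Then $S$ has a subgroup $C_2^3$ without fixed points on $X$.
\end{prop}

\begin{proof}
We find $P_1$, $P_2$, and $H\subseteq S$ as in Lemma~\ref{lemm:planes}.

{\em Suppose that $S$ preserves a plane $P_0$.} The kernel of the action on $P_0$ is nontrivial, so it contains a central involution of $S$. This involution fixes $P_0$ pointwise, so its $(-1)$-eigenspace is a plane $P_1$ orthogonal to $P_0$. As the involution is central, $P_1$ is invariant. Repeating the argument with $P_1$ in place of $P_0$ gives an invariant plane $P_2$ orthogonal to $P_1$, with $\eps_{P_2}\in S$. Take $H=S$.

{\em Suppose that $S$ preserves no plane.} Then $V=W\oplus L$, with $W$ irreducible of dimension $4$. The action on $L$ is by $\det(W)^{-1}$, so $W$ is faithful. A group with a cyclic subgroup of index at most $2$ has no irreducible representation of dimension $4$. By Roquette's Lemma, $S$ has a noncyclic abelian normal subgroup. The $2$-torsion of this subgroup contains a subgroup $E\simeq C_2^2$ that is normal in $S$.

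By Schur's Lemma, a central involution of $S$ acts as $-1$ on $W$. So exactly one involution of $E$ is central in $S$. The other two, $\eps_1$ and $\eps_2$, are conjugate and satisfy $\eps_2=-\eps_1$ on $W$. Their traces on $W$ therefore vanish, and
$$
W=P_1\oplus P_2,
$$
where $P_i$ is a plane on which $\eps_i=-1$ and $\eps_{3-i}=1$. Taking determinants shows that $\eps_i$ is trivial on $L$. Thus $\eps_i=\eps_{P_i}$, and the two planes are orthogonal. Take for $H$ the centralizer of $E$; it has index $2$, contains $E$, and preserves both planes. If $H$ preserved a line $\ell\subset W$, then $\ell+g\ell$, for $g\in S\setminus H$, would be a nonzero proper $S$-invariant subspace of $W$. This is impossible.
\end{proof}

\begin{theo}
\label{theo:main}
Let a finite group $G$ act generically freely on a smooth quadric threefold $X\subset\bP(V)$, and let $S\subseteq G$ be a $2$-Sylow subgroup. The following are equivalent:
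\begin{itemize}
\item[(1)] the $G$-action is stably linearizable;
\item[(2)] every abelian subgroup of $G$ has a fixed point on $X$;
\item[(3)] $S$ preserves a nonzero isotropic subspace of $V$, or has a faithful two-dimensional representation.
\end{itemize}
\end{theo}

\begin{proof}
Assuming (1), there is an equivariant rational map $\bP(U)\dashrightarrow X$ for some representation $U$. Every abelian subgroup has an eigenvector in $U$, so going down gives (2). Proposition~\ref{prop:key} shows that (2) implies (3). Corollary~\ref{coro:two}, with $n=5$ and $r=2$, shows that (3) implies (1).
\end{proof}

The equivalence of (1) and (2) is \cite[Theorem~4.1]{CTZ}. It yields \cite[Corollary~6.5]{HT}, without the hypothesis on subgroups $\fD_4$:

\begin{coro}
Let $G\subseteq W(\mathsf D_5)$ act by signed permutations on
$$
X=\{x_1^2+x_2^2+x_3^2+x_4^2+x_5^2=0\}\subset \bP^4.
$$
If $X^A\neq\emptyset$ for all abelian $A\subseteq G$, then this action is stably linearizable.
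\end{coro}

\begin{proof}
Elements of $W(\mathsf D_5)$ change an even number of signs, so the only scalar among them is the identity. The action on $X$ is thus generically free, and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{thebibliography}{CGR06}

\bibitem[CGR06]{CGR}
V.~Chernousov, P.~Gille, and Z.~Reichstein.
\newblock Resolving {$G$}-torsors by abelian base extensions.
\newblock {\em J. Algebra}, 296(2):561--581, 2006.

\bibitem[CTZ25]{CTZ}
I.~Cheltsov, Yu. Tschinkel, and Zh. Zhang.
\newblock Equivariant unirationality of {F}ano threefolds, 2025.
\newblock {\tt arXiv:2502.19598}.

\bibitem[DR15]{DR}
A.~Duncan and Z.~Reichstein.
\newblock Versality of algebraic group actions and rational points on twisted varieties.
\newblock {\em J. Algebr. Geom.}, 24(3):499--530, 2015.

\bibitem[Gor80]{Gor}
D.~Gorenstein.
\newblock {\em Finite groups}.
\newblock Chelsea, New York, second edition, 1980.

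\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and {G}alois cohomology}.
\newblock Cambridge University Press, 2006.

\bibitem[HT25]{HT}
B.~Hassett and Yu. Tschinkel.
\newblock Equivariant geometry of low-dimensional quadrics.
\newblock {\em Taiwanese J. Math.}, 2025.
\newblock Numbering as in {\tt arXiv:2411.00226}.

\bibitem[Lan52]{Lang}
S.~Lang.
\newblock On quasi algebraic closure.
\newblock {\em Ann. of Math. (2)}, 55:373--390, 1952.

\bibitem[Pop11]{Popov}
V.~L. Popov.
\newblock Some subgroups of the {C}remona groups, 2011.
\newblock {\tt arXiv:1110.2410}.

\bibitem[Rei00]{Rei}
Z.~Reichstein.
\newblock On the notion of essential dimension for algebraic groups.
\newblock {\em Transform. Groups}, 5(3):265--304, 2000.

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin.
\newblock Essential dimensions of algebraic groups and a resolution theorem for {$G$}-varieties.
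\newblock {\em Canad. J. Math.}, 52(5):1018--1056, 2000.
\newblock With an appendix by J.~Koll\'ar and E.~Szab\'o.

\bibitem[Sca26]{Scavia}
F.~Scavia.
\newblock Noether's problem for {$A_6$} and {$A_7$}, 2026.
\newblock {\tt arXiv:2609.15163}.

\bibitem[Ser58]{Serre}
J.-P. Serre.
\newblock Espaces fibr\'es alg\'ebriques.
\newblock {\em S\'eminaire Claude Chevalley}, 3:1--37, 1958.

\bibitem[Spr52]{Springer}
T.~A. Springer.
\newblock Sur les formes quadratiques d'indice z\'ero.
\newblock {\em C. R. Acad. Sci. Paris}, 234:1517--1519, 1952.

\bibitem[TYZ24]{TYZ}
Yu. Tschinkel, K.~Yang, and Zh. Zhang.
\newblock Equivariant birational geometry of linear actions.
\newblock {\em EMS Surv. Math. Sci.}, 11(2):235--276, 2024.

\end{thebibliography}

\end{document}
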